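\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cr}{\mathcal{C}_\rho}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\e}{\epsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[From corner flips to the reflected SPDE]{From corner flips to the reflected SPDE\\ on the half-line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

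\begin{document}

\begin{abstract}
We study the corner flip dynamic of a lattice interface on $\N$, pinned at the origin and kept above a hard wall. Faug\`ere and Labb\'e proved that, at equilibrium, the rescaled interface, noise and reflection measure converge jointly to those of the reflected stochastic heat equation on the half-line. We give a short proof of their theorem, in the same topologies. Regularity in time comes from one exponential inequality for the area under the interface, and regularity in space from Pitman's $2M-X$ theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Model and main results}

\subsection{Corner flips above a hard wall}
We write $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$, and call interface an element of
\[
\mathcal X:=\big\{h:\N\to\N \;:\; h(0)=0,\quad |h(n+1)-h(n)|=1\text{ for all }n\big\}.
\]
For $n\ge1$, set $\Delta h(n):=h(n+1)+h(n-1)-2h(n)$ and
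\[
b_n(h):=1\{h(n)+\Delta h(n)<0\},\qquad j_n(h):=\Delta h(n)\,(1-b_n(h))\in\{-2,0,2\}.
\]
Adding $\Delta h(n)$ to $h(n)$ flips the corner at $n$, if there is one, and $b_n$ indicates that the wall blocks this flip. This happens exactly when $(h(n-1),h(n),h(n+1))=(0,1,0)$, so that $j_n(h)=\Delta h(n)+2b_n(h)$. Given independent rate one Poisson clocks $N_\cdot(n)$, the interface evolves by
\begin{equation}\label{dynamic}
dh_t(n)=j_n(h_{t-})\,dN_t(n),\qquad n\ge1.
\end{equation}
Throughout, $h_0$ is independent of the clocks and has the law $\pi$ of the simple random walk conditioned to stay non-negative. That is, for every non-negative nearest-neighbour path $0=x_0,x_1,\dots,x_n$,
\begin{equation}\label{pi}
\pi\big(h(0)=x_0,\dots,h(n)=x_n\big)=2^{-n}(x_n+1).
\end{equation}
For $\e\in(0,1]$ we rescale diffusively,
\[
h^\e_t(\e n):=\sqrt\e\,h_{t/\e^2}(n),
\]
and extend $h^\e_t$ to $\R_+$ by affine interpolation.

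The limit of $h^\e$ as $\e\to0$ was identified by Faug\`ere and Labb\'e \cite{FL}, after Etheridge and Labb\'e \cite{EL} had treated the model on a segment. Our purpose is to give a simpler proof of the theorem of \cite{FL}.

Among related works, Funaki and Olla \cite{FO} obtained the reflected equation on a segment from an interface with continuous heights. Labb\'e, Le Guerch and Zambotti \cite{LLZ} recently obtained it from skew stochastic heat equations. A general approach to stationary fluctuations through resolvents, in which tightness is a hypothesis, is developed in \cite{LLTZ}.

\subsection{The reflected stochastic heat equation}\label{sec:spde}
Fix $\rho>0$. Let $\Cr$ be the space of continuous $f:\R_+\to\R$ with $f(0)=0$ and $\|f\|_{\Cr}:=\sup_x e^{-\rho x}|f(x)|<\infty$. Let $\mathcal R$ be the Polish space of Radon measures on $\R_+^2$ with the vague topology. Let $\mathbb M$ be the set of measures $\nu(dt,dx)$ on $\R_+\times(0,\infty)$ such that $x\,\nu(dt,dx)\in\mathcal R$. As in \cite[Section 5]{FL}, it carries the topology induced by the map $\nu\mapsto x\nu$.

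We write $\Sw=\Sw([0,\infty))$ for the Schwartz space and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R_+)$. A \emph{cylindrical Wiener process} is a centred Gaussian $\Sw'$-valued process $W$ with $\E[W_t(\varphi)W_s(\psi)]=(s\wedge t)\langle\varphi,\psi\rangle$. Given such a $W$ and an independent non-negative $u_0\in\Cr$, the limiting equation is
\begin{equation}\label{spde}
\partial_tu=\partial^2_{xx}u+\sqrt2\,\dot W+\eta,\qquad u(t,0)=0,\qquad u\ge0,\qquad \int u\,d\eta=0 .
\end{equation}
By a \emph{test function} we mean a function $\varphi\in C_c^\infty([0,\infty))$ with $\varphi(0)=0$.

\begin{definition}\label{def}
A random pair $(u,\eta)$ solves \eqref{spde} from $u_0$ if, almost surely:
\begin{enumerate}[(i)]
\item $u\in C(\R_+,\Cr)$, $u\ge0$ and $\eta\in\mathbb M$;
\item for every $t\ge0$ and every test function $\varphi$,
\begin{equation}\label{weak}
\langle u_t-u_0,\varphi\rangle=\int_0^t\langle u_s,\varphi''\rangle\,ds+\sqrt2\,W_t(\varphi)+\int_{[0,t]\times\R_+}\varphi(x)\,\eta(ds,dx);
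\end{equation}
\item $\int u\,d\eta=0$.
\end{enumerate}
\end{definition}

Such a pair is also a solution in the sense of \cite{FL}, where \eqref{weak} is required only for $\varphi\in C_c^\infty((0,\infty))$.

The equation goes back to Nualart and Pardoux \cite{NP}. Like \cite{FL}, we take its well-posedness on the half-line from Hambly and Kalsi \cite[Theorem 2.6]{HK}: \emph{the solution is almost surely unique, and is a measurable function of $(u_0,W)$.} This is a pathwise result, so no adaptedness has to be checked. Indeed, if $v$ solves the linear equation with the same $u_0$ and $W$, then $(u-v,\eta)$ solves the heat equation with obstacle $-v$ and zero initial and boundary data. The cited theorem states that this deterministic problem has a unique solution in the class of continuous functions with $\sup_{t\le T}\|\cdot\|_{\Cr}<\infty$, and that $u-v$ is a Lipschitz function of the obstacle for this norm.

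\subsection{From the dynamic to a semi-discrete PDE}
With the martingales $M_t(n):=\int_0^tj_n(h_{s-})\,(dN_s(n)-ds)$, equation \eqref{dynamic} reads
\begin{equation}\label{micro}
h_t(n)-h_0(n)=\int_0^t\Delta h_s(n)\,ds+M_t(n)+2\int_0^tb_n(h_s)\,ds .
\end{equation}
The last two terms give the \emph{discrete noise} and the \emph{discrete reflection measure} of \cite{FL}:
\[
W^\e_t(\varphi):=\frac{\e^{3/2}}{\sqrt2}\sum_{n\ge1}\varphi(\e n)M_{t/\e^2}(n),\qquad
\eta^\e(dt,dx):=\frac2{\sqrt\e}\sum_{n\ge1}b_n(h_{t/\e^2})\,\delta_{\e n}(dx)\,dt .
\]
The function $h^\e_s$ is piecewise affine, vanishes at $0$, and its slope jumps by $\e^{-1/2}\Delta h_{s/\e^2}(n)$ at the point $\e n$. For a test function $\varphi$, two integrations by parts therefore give
\[
\langle h^\e_s,\varphi''\rangle=\e^{-1/2}\sum_{n\ge1}\varphi(\e n)\,\Delta h_{s/\e^2}(n).
\]
Take \eqref{micro} at time $t/\e^2$, multiply by $\e^{3/2}\varphi(\e n)$ and sum over $n$. Writing $\langle f,g\rangle_\e:=\e\sum_nf(\e n)g(\e n)$, we obtain
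\begin{equation}\label{semi}
\langle h^\e_t-h^\e_0,\varphi\rangle_\e=\int_0^t\langle h^\e_s,\varphi''\rangle\,ds+\sqrt2\,W^\e_t(\varphi)+\int_{[0,t]\times\R_+}\varphi(x)\,\eta^\e(ds,dx).
\end{equation}
Apart from the Riemann sum on the left, this is exactly \eqref{weak}. Moreover, a blocked corner has height one, so
\begin{equation}\label{contact}
h^\e=\sqrt\e\qquad\eta^\e\text{-almost everywhere.}
\end{equation}

\subsection{Main results}
We prove the following two statements, both due to Faug\`ere and Labb\'e \cite{FL}.

\begin{theorem}\label{main}
For every $\rho>0$, in the product space $D(\R_+,\Cr)\times D(\R_+,\Sw')\times\mathbb M$,
\[
(h^\e,W^\e,\eta^\e)\xrightarrow[\e\to0]{\mathcal L}(u,W,\eta).
\]
Here
\begin{enumerate}[(i)]
\item $W$ is a cylindrical Wiener process and $u_0$ is an independent $3$-dimensional Bessel process started at zero;
\item $(u,\eta)$ is the solution of \eqref{spde} driven by $W$ and started from $u_0$.
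\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Equation \eqref{spde} preserves the law of the $3$-dimensional Bessel process started at zero.
\end{corollary}

The main difficulty is the tightness of $h^\e$, and our argument for it is as follows. At equilibrium, the height at a site differs from its average over $\ell$ neighbouring sites by $O(\sqrt\ell)$. The area above these sites jumps by $\pm2$ at rate at most $\ell$. By reversibility it moves by $O(\sqrt{\ell t})$ in time $t$, whatever the wall does. Hence the height moves by $O(\sqrt\ell+\sqrt{t/\ell})$, which is $O(t^{1/4})$ for $\ell\approx\sqrt t$. Kolmogorov's criterion then applies directly. Since the bound is the same at every site, the unbounded domain costs only a union bound.

This replaces the Fourier estimates, the iterated Burkholder--Davis--Gundy inequality, and the interpolation and embedding of Sobolev spaces used in \cite{FL}. There are three further simplifications.
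\begin{itemize}
\item Pitman's theorem reduces the study of $\pi$ to that of the free walk, so we need no limit theory for conditioned walks and no special coupling.
\item Identity \eqref{semi} leaves no discretisation error to estimate.
\item One first moment, given by the Catalan numbers, controls $\eta^\e$, including near the origin.
\end{itemize}

Several ideas are borrowed. From \cite{EL,FL} we keep the scheme of tightness followed by identification, the use of reversibility, the interpolation in time with its error bound, the martingale treatment of the noise, and the use of \eqref{contact}. Cancelling a drift by time reversal is the idea of Lyons and Zheng \cite{LZ}. Its exponential form, Lemma \ref{area}, is a version of Davies's bound for reversible chains \cite{Da}; see also \cite{Ma}. Deducing regularity in time from regularity in space by local averaging is a classical device for parabolic equations, going back to Kruzhkov \cite{Kr}.

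From now on $\e$ runs along an arbitrary sequence tending to $0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Pp)$. Constants may depend on $\rho$ and on their subscripts, and may change from line to line.

\section{Preliminaries: reversibility and invariant measure}

\subsection{Construction and reversibility}
Let $\theta_n:\mathcal X\to\mathcal X$ add $j_n(h)$ to $h(n)$, so that \eqref{dynamic} applies $\theta_n$ whenever clock $n$ rings. Almost surely, infinitely many clocks are silent during $[0,T]$. They cut $\N$ into finite blocks which evolve separately, and this constructs the unique solution of \eqref{dynamic}.

\begin{lemma}[Reversibility]\label{rev}
The process $h$ is stationary. For every $T>0$, the process $(h_{(T-t)-})_{t\le T}$ has the same law as $(h_t)_{t\le T}$, with the convention $h_{0-}=h_0$.
\end{lemma}

\begin{proof}
Each $\theta_n$ is an involution. It preserves $\pi$, because it permutes the paths of any length $m>n$ without moving their endpoint, and the weight \eqref{pi} depends only on that endpoint.

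First switch off all clocks beyond a site $K$. Given the clocks, $h_T$ is then the image of $h_0$ under finitely many maps $\theta_n$. So $h_T$ has law $\pi$ and is independent of the clocks. The time-reversed clocks are again independent Poisson processes, and running them from $h_T$ retraces the trajectory backwards. This proves the reversal property for the truncated process.

During $[0,T]$, on any finite set of sites, the truncated process agrees with $h$ once $K$ exceeds a silent site to the right of that set. Letting $K\to\infty$ gives the reversal property for $h$. In particular $h_T$ has law $\pi$, and stationarity follows from the Markov property.
\end{proof}

\subsection{The conditioned random walk}
Let $S$ be a simple symmetric random walk from $0$, and let $S^*_n:=\max_{k\le n}S_k$. Pitman's theorem \cite{Pi} states that
\[
X:=2S^*-S\quad\text{has law }\pi,
\]
and that the same transformation maps standard Brownian motion to the $3$-dimensional Bessel process started at zero.

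\begin{lemma}[Static estimates]\label{static}
The following hold.
\begin{enumerate}[(i)]
\item $h^\e_0$ converges in law, locally uniformly, to the $3$-dimensional Bessel process.
\item $\|X_n-X_m\|_p\le C_p|n-m|^{1/2}$ for all $p\ge2$ and $m,n\in\N$.
\item $\E[b_n(X)]\le3n^{-3/2}$ for all $n\ge1$.
\item For every $f\in\Sw$, $\ \frac\e2\sum_{n\ge1}f(\e n)\,j_n(X)^2\to\int_0^\infty f(x)\,dx$ in $L^1(\Pp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pitman's transformation is continuous for locally uniform convergence. It commutes with scaling and with the affine interpolation of $S$. So (i) follows from Donsker's theorem.

(ii) For $m\le n$ we have $0\le S^*_n-S^*_m\le\max_{m\le k\le n}(S_k-S_m)$. Hence $|X_n-X_m|\le3\max_{m\le k\le n}|S_k-S_m|$, and the inequalities of Doob and Khintchine give (ii).

(iii) If $b_n(X)=1$ then $X_{n+1}=0$, and $n+1=2k$ is even. By \eqref{pi} and the count of Dyck paths,
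\[
\Pp(X_{2k}=0)=\frac{4^{-k}}{k+1}\binom{2k}{k}\le(k+1)^{-3/2}\le3n^{-3/2}.
\]

(iv) We have $j_n(X)=-\Delta S(n)$ unless $b_n(X)=1$ or $S^*_{n+1}>S^*_{n-1}$. The probability $r_n$ of this exceptional event tends to $0$. Indeed, (iii) handles the first case. For the second, reversing the order of the steps gives $\Pp(S_n^*>S^*_{n-1})=\Pp(S_1>0,\dots,S_n>0)$, which tends to $0$ by recurrence.

With $\sigma_n:=S_n-S_{n-1}$ we have $\frac12(\Delta S(n))^2=1-\sigma_n\sigma_{n+1}$, and the products $\sigma_n\sigma_{n+1}$ are orthonormal in $L^2(\Pp)$. Therefore
\[
\Big\|\e\sum_{n\ge1}f(\e n)\big(\tfrac12j_n(X)^2-1\big)\Big\|_1\le\e\Big(\sum_{n\ge1}f(\e n)^2\Big)^{1/2}+2\e\sum_{n\ge1}|f(\e n)|\,r_n\longrightarrow0 .
\]
It remains to note that $\e\sum_{n\ge1}f(\e n)\to\int_0^\infty f(x)\,dx$.
\end{proof}

\section{Tightness of \texorpdfstring{$(h^\e)$}{the interfaces}}

Since $0\le h^\e_t(x)\le x/\sqrt\e$, the interfaces lie in the closed separable subspace of $\Cr$ where $e^{-\rho x}f(x)\to0$ at infinity. We may thus argue as in a Polish space. This section proves the following.

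\begin{theorem}\label{tight}
The sequence $(h^\e)$ is tight in $D(\R_+,\Cr)$, and its limit points are almost surely continuous in time.
\end{theorem}

\subsection{Exponential estimate for the area}

\begin{lemma}\label{area}
Let $I\subset\{1,2,\dots\}$ have $\ell$ elements, and let $A_t:=\sum_{n\in I}h_t(n)$. For all $\lambda\in\R$ and $t\ge0$,
\[
\E\big[e^{\lambda(A_t-A_0)}\big]\le e^{\ell t(\cosh(2\lambda)-1)} .
\]
\end{lemma}

\begin{proof}
Set $V_t(\lambda):=\int_0^t\sum_{n\in I}(e^{\lambda j_n(h_s)}-1)\,ds$. The process $Z_t:=e^{\lambda(A_t-A_0)-V_t(\lambda)}$ satisfies
\[
dZ_t=Z_{t-}\sum_{n\in I}\big(e^{\lambda j_n(h_{t-})}-1\big)\,(dN_t(n)-dt).
\]
It is bounded on bounded time intervals because $0\le h_t(n)\le n$, so it is a martingale and $\E[Z_t]=1$. Reversing time on $[0,t]$ changes the sign of $A_t-A_0$ and leaves $V_t$ unchanged. Using $\E[Z_t]=1$ for $\lambda$, and then for $-\lambda$ together with Lemma \ref{rev}, we get
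\[
\E\big[e^{\lambda(A_t-A_0)-V_t(\lambda)}\big]=1,\qquad\E\big[e^{\lambda(A_t-A_0)-V_t(-\lambda)}\big]=1 .
\]
By the Cauchy--Schwarz inequality, $\E\big[e^{\lambda(A_t-A_0)-\frac12(V_t(\lambda)+V_t(-\lambda))}\big]\le1$. Finally,
\[
\tfrac12\big(V_t(\lambda)+V_t(-\lambda)\big)=\int_0^t\sum_{n\in I}\big(\cosh(\lambda j_n(h_s))-1\big)\,ds\le\ell t\,(\cosh(2\lambda)-1).\qedhere
\]
\end{proof}

\subsection{Moment estimate for the space-time increments}
Let $\bar h^\e$ be the process that equals $h^\e$ at the times in $\e^2\N$ and is affine in time in between.

\begin{proposition}\label{incr}
For all $p\ge2$ and $s,t,x,y\in\R_+$,
\begin{equation}\label{holder}
\|\bar h^\e_t(x)-\bar h^\e_s(y)\|_p\le C_p\big(|t-s|^{1/4}+|x-y|^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
The inequality is invariant under the diffusive scaling, so we take $\e=1$. It suffices to treat integer $s,t,x,y$. Indeed, affine interpolation of a map from $\N$ to $L^p(\Pp)$ at most triples its H\"older constant, as one sees by cutting an interval at its first and last integers. Interpolation in the other variable only takes convex combinations.

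By stationarity, Lemma \ref{static}(ii) bounds the increments in space. It remains to bound $h_t(n)-h_0(n)$ for $t\ge1$. Apply Lemma \ref{area} with
\[
\ell=\lceil\sqrt t\,\rceil,\qquad I=\{n+1,\dots,n+\ell\},\qquad\lambda=\pm(\ell t)^{-1/2}.
\]
Since $\cosh(2\lambda)-1\le3\lambda^2$ for $|\lambda|\le1$, we get $\E\big[e^{|A_t-A_0|/\sqrt{\ell t}}\big]\le2e^3$. Hence $\|A_t-A_0\|_p\le C_p\sqrt{\ell t}$. By stationarity and Lemma \ref{static}(ii) again,
\[
\|h_t(n)-h_0(n)\|_p\le2\Big\|h_0(n)-\frac{A_0}\ell\Big\|_p+\frac{\|A_t-A_0\|_p}{\ell}\le C_p\Big(\sqrt\ell+\sqrt{t/\ell}\Big)\le C_p\,t^{1/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tight}}
We use Kolmogorov's criterion \cite[Theorem I.2.1]{RY} in the following form. If a continuous field $Y$ on a rectangle of $\R^2$ satisfies $\E|Y_z-Y_{z'}|^{12}\le c|z-z'|^3$, then the expectation of its $\frac1{13}$-H\"older seminorm is bounded in terms of $c$ and the side lengths only.

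Fix $T>0$, and let $[f]_k$ denote this seminorm on $[0,T]\times[k,k+1]$. By \eqref{holder} with $p=12$, we have $\E\big[[\bar h^\e]_k\big]\le C_T$ for all $k$ and $\e$. By Markov's inequality and a union bound, $\bar h^\e$ belongs with probability at least $1-C_T/R$ to
\[
K_R:=\big\{f:[0,T]\times\R_+\to\R\;:\;f(\cdot,0)=0,\quad[f]_k\le R(k+1)^2\text{ for all }k\in\N\big\}.
\]
The functions in $K_R$ are locally equicontinuous and bounded by $R(1+x)^3$. So $K_R$ is compact in $C([0,T],\Cr)$ by the Arzel\`a--Ascoli theorem. As $T$ is arbitrary, $(\bar h^\e)$ is tight in $C(\R_+,\Cr)$.

We now remove the interpolation. During $[i,i+1]$ the height at $n$ varies by at most $2P_{i,n}$, where $P_{i,n}:=N_{i+1}(n)-N_i(n)$ is Poisson with mean one. Bounding a supremum by a sum,
\[
\E\Big[\sup_{t\le T}\|h^\e_t-\bar h^\e_t\|_{\Cr}^{12}\Big]\le(2e^\rho\sqrt\e)^{12}\sum_{0\le i\le T/\e^2}\ \sum_{n\ge1}e^{-12\rho\e n}\,\E[P_{i,n}^{12}]\le C_T\,\e^{6-2-1}.
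\]
This tends to $0$. So $(h^\e)$ is tight in $D(\R_+,\Cr)$ and has the same limit points as $(\bar h^\e)$.\qed

\section{Convergence of \texorpdfstring{$(W^\e)$}{the noise} to a cylindrical Wiener process}

We identify the noise jointly with the initial condition.

\begin{theorem}\label{noise}
The sequence $(W^\e)$ is tight in $D(\R_+,\Sw')$. If $(u_0,W)$ is a limit point of $(h^\e_0,W^\e)$, then $W$ is a cylindrical Wiener process independent of $u_0$.
\end{theorem}

Two standard results are needed. The first is the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Consider square-integrable $\R^d$-valued martingales started at $0$, with continuous brackets and with jumps bounded by constants tending to $0$. If for each $t$ the brackets converge in probability to $t\Sigma$, with $\Sigma$ deterministic, then the martingales converge in law to a Brownian motion with covariance $\Sigma$. The second is Mitoma's criterion \cite{Mi}: $(W^\e)$ is tight in $D(\R_+,\Sw')$ as soon as $(W^\e(\varphi))$ is tight in $D(\R_+,\R)$ for every $\varphi\in\Sw$.

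\begin{proof}[Proof of Theorem \ref{noise}]
Let $\varphi,\psi\in\Sw$. No two clocks ring together, so the jumps of the martingale $W^\e(\varphi)$ are at most $\sqrt2\,\e^{3/2}\|\varphi\|_\infty$, and
\[
\langle\!\langle W^\e(\varphi),W^\e(\psi)\rangle\!\rangle_t=\int_0^t\frac\e2\sum_{n\ge1}(\varphi\psi)(\e n)\,j_n(h_{s/\e^2})^2\,ds .
\]
By stationarity and Lemma \ref{static}(iv), this bracket converges in $L^1(\Pp)$ to $t\langle\varphi,\psi\rangle$. Thus, for $\varphi_1,\dots,\varphi_d\in\Sw$, the vector $(W^\e(\varphi_i))_{i\le d}$ converges in law to a Brownian motion $B$ with covariance $(\langle\varphi_i,\varphi_k\rangle)_{i,k}$. Mitoma's criterion gives tightness, and every limit point is a cylindrical Wiener process.

For independence, take a continuous $G:\Cr\to[1,2]$ and weight $\Pp$ by $G(h^\e_0)/\E[G(h^\e_0)]$. This density depends only on $h_0$ and is at most $2$. So the martingales remain martingales, their brackets still converge in probability, and their limit in law is still $B$. For every bounded continuous $\Phi$, it follows that
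\[
\E\big[G(u_0)\,\Phi(W(\varphi_1),\dots,W(\varphi_d))\big]=\E[G(u_0)]\,\E[\Phi(B)].\qedhere
\]
\end{proof}

\section{Tightness of \texorpdfstring{$(\eta^\e)$}{the reflection measures}}

In view of the topology of $\mathbb M$, we work with $\mu^\e(dt,dx):=x\,\eta^\e(dt,dx)$.

\begin{theorem}\label{measure}
The sequence $(\mu^\e)$ is tight in $\mathcal R$. Almost surely, a limit point $\mu$ charges neither $\R_+\times\{0\}$ nor any line $\{t\}\times\R_+$ with $t$ rational.
\end{theorem}

\begin{proof}
Let $J$ be a bounded interval, open in $\R_+$, and let $a>0$. By stationarity and Lemma \ref{static}(iii),
\[
\E\big[\mu^\e(J\times[0,a))\big]\le\frac{2|J|}{\sqrt\e}\sum_{1\le n\le a/\e}\e n\cdot3n^{-3/2}\le12\,|J|\sqrt a .
\]
A set of Radon measures whose masses are bounded on each compact set is vaguely relatively compact, so Markov's inequality gives tightness. The mass of an open set is lower semicontinuous on $\mathcal R$, so the same bound holds for $\mu$. To conclude, let $a\downarrow0$, or shrink $J$ to a point.
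\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{tight}, \ref{noise} and \ref{measure}, the triple $(h^\e,W^\e,\mu^\e)$ is tight in $D(\R_+,\Cr)\times D(\R_+,\Sw')\times\mathcal R$. This space is completely regular and its compact sets are metrisable, so tight sequences have convergent subsequences \cite{Mi}, \cite[Section 5, Theorem 2]{SF}. Let $(u,W,\mu)$ be the limit of one of them.

The process $u$ is continuous and non-negative. By Theorem \ref{measure}, $\mu=x\eta$ for a unique $\eta\in\mathbb M$. This gives item (i) of Definition \ref{def}. By Lemma \ref{static}(i) and Theorem \ref{noise}, the pair $(u_0,W)$ has the announced law.

Fix a test function $\varphi$. By Skorokhod's representation theorem, we may assume that $(h^\e,W^\e(\varphi),\mu^\e)\to(u,W(\varphi),\mu)$ almost surely. The first two limits are continuous, so these two convergences are locally uniform.

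\smallskip
\noindent\emph{Item (ii): limiting equation.}
Let $t$ be rational. The first three terms of \eqref{semi} converge to those of \eqref{weak} by locally uniform convergence. The last term is the integral against $\mu^\e$ of $1_{[0,t]}(s)\,\varphi(x)/x$, where $\varphi(x)/x$ is extended by $\varphi'(0)$ at $x=0$. This function is bounded, compactly supported, and continuous outside the $\mu$-null line $\{t\}\times\R_+$. So the last term converges too.

Thus \eqref{weak} holds for rational $t$, and by right-continuity for all $t$. Each term of \eqref{weak} is continuous in $\varphi$; for the last one, use $|\varphi(x)|\le x\|\varphi'\|_\infty$. Taking a countable dense family, we obtain \eqref{weak} almost surely for all test functions at once.

\smallskip
\noindent\emph{Item (iii): support condition.}
For $\psi\in C_c(\R_+^2)$, the same convergences and \eqref{contact} give
\[
\int\psi u\,d\mu=\lim_{\e\to0}\int\psi h^\e\,d\mu^\e=\lim_{\e\to0}\sqrt\e\int\psi\,d\mu^\e=0 .
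\]
Letting $\psi$ increase to $1$, we see that $u=0$ almost everywhere for $\mu$, hence for $\eta$.

\smallskip
So $(u,\eta)$ solves \eqref{spde}. By the well-posedness recalled in Section \ref{sec:spde}, the law of $(u,W,\mu)$ does not depend on the subsequence, and the whole sequence converges. Finally, $\nu\mapsto x\nu$ identifies $\mathbb M$ with a subspace of $\mathcal R$ that almost surely contains $\mu$ and every $\mu^\e$. This gives the convergence of $(h^\e,W^\e,\eta^\e)$ in the stated space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each $t$, the interfaces $h^\e_t$ and $h^\e_0$ have the same law. Since $u$ is continuous in time, Theorem \ref{main} shows that $u_t$ has the law of $u_0$, which is that of the Bessel process.
\end{proof}

\end{document}
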